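\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\inner}[1]{\left\langle #1 \right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\title[Averaged iterates and surjective displacement]{Averaged iterates and surjective displacement for arbitrary norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

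\begin{abstract}
Let $f$ be a nonexpansive map on an $n$-dimensional real normed space and let $g = \frac12(\id+f)$. We prove that $f-\id$ is onto if and only if $\|g^n(tv)\|-t \to -\infty$ as $t \to \infty$ for every extreme point $v$ of the unit ball. An earlier test of Lins needs a polyhedral norm and one limit for each face of the ball. The new test applies to every norm, and for the $\ell_1$-norm it needs $2n$ limits in place of $3^n-1$. We prove a matching test for uniqueness of fixed points, and a test for density of the range of $f-\id$ that is valid exactly in the reflexive Banach spaces. We also answer three questions of Lins.
\end{abstract}

\maketitle

\section{Introduction}

A nonexpansive map $f$ on a normed space $X$ can lose all of its fixed points when a constant vector is added to it. The maps for which $f+u$ has a fixed point whatever the vector $u$ are those with $f-\id$ onto, and they are said to have \emph{surjective displacement}. In nonlinear Perron-Frobenius theory and in stochastic games, this property expresses that an eigenvector exists under every additive perturbation of the data \cite{AkGaHo20,Hochart19}.

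In finite dimensions, Hochart \cite{Hochart19} showed that surjective displacement is equivalent to boundedness of all approximate fixed point sets. Akian, Gaubert, and Hochart \cite{AkGaHo20} turned this into a hypergraph test for order-preserving, additively homogeneous maps on $\R^n$. The closest predecessor of the present work is the paper of Lins \cite{Lins21}, whose main theorem decides surjective displacement for any polyhedral norm by one limit along a ray for each proper face of the unit ball. Lins also proved that limits of the same kind settle the matter for smooth norms, and asked whether they do so for all norms in finite dimensions. Criteria for the weaker property of having a nonempty and bounded fixed point set are given in \cite{LLN16,LinsUnified}.

Our main result, Theorem \ref{thm:main}, removes every restriction on the norm and at the same time reduces the number of limits. If $\dim X = n$ and $g = \frac12(\id+f)$, then $f$ has surjective displacement if and only if
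\[
\lim_{t \to \infty} \big( \|g^n(tv)\| - t \big) = -\infty
\]
for every extreme point $v$ of the unit ball. For a polyhedral norm this is one limit per vertex, and no vertex can be left out. The idea is that every 1-Lipschitz path determines a possibly empty face of the dual ball, and that applying $g$ to the path can only shrink this face. Within $n$ steps the face either disappears or stops shrinking, and a face that stops shrinking is an obstruction to surjectivity.

Section \ref{sec:prelim} introduces paths and their faces, and Section \ref{sec:main} proves the main theorem and shows that it is sharp. In Section \ref{sec:faces} we extend the face-by-face test of \cite{Lins21} to all norms, and deduce that the answer to the question above is positive exactly when all proper faces of the dual ball are exposed. Section \ref{sec:PF} gives an application to order-preserving maps, and Section \ref{sec:unique} treats uniqueness of fixed points. The last section extends the test to reflexive spaces and gives negative answers to the other two questions at the end of \cite[Section 3]{Lins21}.

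\section{Preliminaries} \label{sec:prelim}

Throughout, $X \neq \{0\}$ is a real Banach space, and $B$ and $B^*$ are the closed unit balls of $X$ and of its dual $X^*$. A map $f: X \to X$ is \emph{nonexpansive} if it is 1-Lipschitz. It has \emph{dense displacement} if $f-\id$ has dense range. The letter $g$ always stands for the averaged map
\[
g = \tfrac12(\id + f),
\]
which is nonexpansive along with $f$ and has the same fixed points. For a unit vector $v$, put $J(v) = \{\nu \in B^* : \inner{v,\nu} = 1\}$. For a nonempty weak* compact set $E \subseteq B^*$, put
\[
\bb_E(x) = \min_{\nu \in E} \inner{x,\nu}.
\]
This function is concave and 1-Lipschitz. We write $s^+ = \max\{s,0\}$.

A \emph{face} of a convex set $C$ is a nonempty convex subset $E$ which contains the endpoints of every segment in $C$ that has an interior point in $E$. It is \emph{proper} if $E \ne C$. Proper faces of a unit ball lie in the unit sphere. When $X$ is finite dimensional, the \emph{exposed} faces of $B^*$ are the sets $J(v)$. We write $\ext$ for the set of extreme points and $\ri$ for the relative interior, and we use the following facts from \cite[Section 18]{Rockafellar}. A face that meets the relative interior of a convex set $D \subseteq C$ contains $D$. Finite dimensional faces of a closed ball are compact, and if one is strictly contained in another, then it has smaller dimension. Each point of a finite dimensional convex set lies in the relative interior of exactly one face.

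We need two known theorems. The first is from \cite{Hochart19}; see also \cite[Theorem 3.1]{Lins21}.

\begin{theorem}[Hochart] \label{thm:Hochart}
A nonexpansive map $f$ on a finite dimensional normed space has surjective displacement if and only if $\{x : \|f(x)-x\| \le \delta\}$ is bounded for every $\delta > 0$.
\end{theorem}

The second is the Banach space case of \cite[Theorem 1]{GaVi12}, and it is used only in Section \ref{sec:infinite}. The function $h$ in it is a pointwise limit of a net of functions $x \mapsto \|x-y\|-\|y\|$.

\begin{theorem}[Gaubert-Vigeral] \label{thm:GV}
Let $T: X \to X$ be nonexpansive and let $\rho = \inf_{x} \|T(x)-x\|$. Then $\|T^k(0)\|/k \to \rho$, and there is a convex 1-Lipschitz function $h: X \to \R$ with $h(0) = 0$ and $h(T(x)) \le h(x) - \rho$ for all $x \in X$.
\end{theorem}

\subsection{Paths and their faces}

By a \emph{path} we mean a 1-Lipschitz map $\gamma: [0,\infty) \to X$. If $\gamma$ is a path and $f$ is nonexpansive, then $f \circ \gamma$ is a path. For $\nu \in B^*$ the function $t \mapsto \inner{\gamma(t),\nu}$ is 1-Lipschitz, so $\inner{\gamma(t),\nu} - t$ is nonincreasing in $t$. Define
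\[
\ell_\gamma(\nu) = \lim_{t \to \infty} \big( \inner{\gamma(t),\nu} - t \big) \in [-\infty,\infty),
\qquad
E(\gamma) = \{\nu \in B^* : \ell_\gamma(\nu) > -\infty\}.
\]
For example, the ray $\gamma(t) = tv$ through a unit vector $v$ has $E(\gamma) = J(v)$.

\begin{lemma} \label{lem:path}
Let $\gamma$ be a path in $X$.
\begin{enumerate}[(i)]
\item The set $E(\gamma)$ is empty or is a proper face of $B^*$. The function $\ell_\gamma$ is bounded on every finite dimensional face contained in $E(\gamma)$.
\item For every $x \in X$,
\[
\lim_{t \to \infty} \big( \|\gamma(t)-x\| - t \big) = \max_{\nu \in B^*} \big( \ell_\gamma(\nu) - \inner{x,\nu} \big).
\]
In particular, $\|\gamma(t)\| - t \to -\infty$ if and only if $E(\gamma)$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\mu,\nu \in B^*$ and $0<\theta<1$ we have $\ell_\gamma(\theta\mu+(1-\theta)\nu) = \theta\ell_\gamma(\mu)+(1-\theta)\ell_\gamma(\nu)$ in $[-\infty,\infty)$. Hence $E(\gamma)$ is empty or a face, and it does not contain $0$. A real-valued affine function on a bounded, finite dimensional convex set is bounded. This proves (i).

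The function $\|\gamma(t)-x\|-t$ is nonincreasing, so it has a limit $L \in [-\infty,\infty)$. Clearly $L \ge \ell_\gamma(\nu) - \inner{x,\nu}$ for all $\nu \in B^*$, which proves (ii) if $L = -\infty$. If $L$ is finite, the sets $\{\nu \in B^* : \inner{\gamma(t)-x,\nu} - t \ge L\}$ are nonempty and weak* compact, and they decrease as $t$ increases. Any $\nu$ in their intersection has $\ell_\gamma(\nu) - \inner{x,\nu} \ge L$.
\end{proof}

Paths with $E(\gamma) \ne \varnothing$ are a variant of the almost-geodesics used to define Busemann points. The link between almost-geodesics and faces of the dual ball is due to Walsh \cite{Walsh07}, who showed in particular that $-\bb_E$ is a Busemann point whenever $X$ is finite dimensional and $E$ is a proper face of $B^*$.

\section{Surjective displacement} \label{sec:main}

Let $f: X \to X$ be nonexpansive. For a unit vector $v$ and an integer $m \ge 0$, the map $t \mapsto g^m(tv)$ is a path, so we may define
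\[
a_m(v) = \lim_{t \to \infty} \big( \|g^m(tv)\| - t \big) \in [-\infty,\infty).
\]
We call a finite dimensional proper face $E$ of $B^*$ \emph{stable} for $f$ if there is a $c \in \R$ such that
\begin{equation} \label{eq:stable}
\bb_E(f(x)) \ge \bb_E(x) - c \quad \text{for all } x \in X.
\end{equation}
The main theorem rests on three lemmas, which hold in any Banach space. The first shows that a stable face obstructs surjectivity, and that it is detected by every $v$ with $E \subseteq J(v)$.

\begin{lemma} \label{lem:obstruct}
Let $v$ be a unit vector and suppose that a face $E \subseteq J(v)$ is stable for $f$, with constant $c$. Then $a_m(v) \ge -mc/2$ for all $m$, and $f$ does not have dense displacement.
\end{lemma}

\begin{proof}
By concavity, $\bb_E(g(x)) \ge \bb_E(x) - c/2$ for all $x$. Since $\bb_E(tv) = t$, it follows that $\|g^m(tv)\| \ge \bb_E(g^m(tv)) \ge t - mc/2$. Next, given $x \in X$, choose $\nu \in E$ with $\inner{x,\nu} = \bb_E(x)$. Then
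\[
\|f(x)-x+(c+1)v\| \ge \inner{f(x)-x,\nu} + c + 1 \ge \bb_E(f(x)) - \bb_E(x) + c+1 \ge 1.
\]
Thus $-(c+1)v$ is not in the closure of the range of $f-\id$.
\end{proof}

The second lemma says that the global inequality \eqref{eq:stable} can be checked on a single path. Its proof adapts to paths the comparison with a ray made in \cite[Lemma 3.4]{Lins21}.

\begin{lemma} \label{lem:onepath}
Let $\gamma$ be a path such that $E = E(\gamma)$ is nonempty and finite dimensional. Then $E$ is stable for $f$ if and only if $E \subseteq E(f \circ \gamma)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:path}(i), there is a constant $C$ with $|\ell_\gamma| \le C$ on $E$. As $\inner{\gamma(t),\nu}-t$ decreases to $\ell_\gamma(\nu)$, we have
\begin{equation} \label{eq:lowerpath}
\bb_E(\gamma(t)) \ge t - C \quad \text{for all } t \ge 0.
\end{equation}
If \eqref{eq:stable} holds, then $\bb_E(f(\gamma(t))) \ge t-C-c$, and so $E \subseteq E(f\circ\gamma)$.

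Conversely, suppose that $E \subseteq E(f \circ \gamma)$. After increasing $C$, we also have $\ell_{f \circ \gamma} \ge -C$ on $E$. For $x \in X$ and $\nu \in E$, nonexpansiveness gives
\[
\inner{f(x),\nu} \ge \big( \inner{f(\gamma(t)),\nu} - t \big) - \big( \|\gamma(t)-x\| - t \big).
\]
Letting $t \to \infty$ and using Lemma \ref{lem:path}(ii), we obtain
\[
\inner{f(x),\nu} \ge \ell_{f\circ\gamma}(\nu) - \max_{\mu \in E} \big( \ell_\gamma(\mu) - \inner{x,\mu} \big) \ge \bb_E(x) - 2C.
\]
Taking the minimum over $\nu \in E$ proves \eqref{eq:stable}.
\end{proof}

The third lemma is the step where averaging is essential.

\begin{lemma} \label{lem:chain}
Let $v$ be a unit vector and let $m$ be an integer with $m > \dim J(v)$. If $a_m(v) > -\infty$, then $J(v)$ contains a face that is stable for $f$.
\end{lemma}

\begin{proof}
Put $\gamma_j(t) = g^j(tv)$ and $E_j = E(\gamma_j)$. Since $\gamma_{j+1} = \frac12(\gamma_j + f \circ \gamma_j)$, we have $\ell_{\gamma_{j+1}} = \frac12(\ell_{\gamma_j} + \ell_{f \circ \gamma_j})$. Neither summand takes the value $+\infty$. Therefore, for any unit vector $v$,
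\begin{equation} \label{eq:chain}
E_0 = J(v) \quad \text{and} \quad E_{j+1} = E_j \cap E(f \circ \gamma_j) \text{ for all } j \ge 0.
\end{equation}
By Lemma \ref{lem:path}(ii), $E_m$ is nonempty. So $E_0 \supseteq E_1 \supseteq \dots \supseteq E_m$ are $m+1$ faces whose dimensions lie in $\{0,\ldots,m-1\}$. Hence $E_j = E_{j+1}$ for some $j<m$. By \eqref{eq:chain} this means that $E_j \subseteq E(f \circ \gamma_j)$, and then $E_j$ is stable by Lemma \ref{lem:onepath}.
\end{proof}

A set $V$ of unit vectors in a finite dimensional space is a \emph{boundary} if every functional of norm one belongs to $J(v)$ for some $v \in V$. The basic example is $V = \ext B$. We can now prove the main result.

\begin{theorem} \label{thm:main}
Let $X$ be a real normed space of finite dimension $n$, let $f: X \to X$ be nonexpansive, and let $g = \frac12(\id+f)$. Let $V$ be $\ext B$ or any other boundary. For each $v \in V$ choose an integer $m_v > \dim J(v)$; the choice $m_v = n$ is always allowed. The following are equivalent.
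\begin{enumerate}
\item $f$ has surjective displacement.
\item No proper face of $B^*$ is stable for $f$.
\item $\lim_{t \to \infty} \big( \|g^{m_v}(tv)\| - t \big) = -\infty$ for every $v \in V$.
\item $\|g^n(x)\| - \|x\| \to -\infty$ as $\|x\| \to \infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each $J(v)$ lies in a hyperplane of $X^*$, so $\dim J(v) < n$.

(1) $\Rightarrow$ (2) and (3) $\Rightarrow$ (2). Suppose that $E$ is a stable face. Choose $\nu \in \ri E$ and $v \in V$ with $\nu \in J(v)$. Since $J(v)$ is a face, it contains $E$. Lemma \ref{lem:obstruct} now shows that both (1) and (3) fail.

(2) $\Rightarrow$ (3). This is Lemma \ref{lem:chain}.

(2) $\Rightarrow$ (4). By Lemma \ref{lem:chain}, $a_n(v) = -\infty$ for every unit vector $v$. Fix $M>0$, and let $U_t$ be the set of unit vectors $v$ with $\|g^n(tv)\| - t < -M$. These relatively open sets increase with $t$ and cover the compact unit sphere. So $U_t$ is the whole sphere for all large $t$.

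(4) $\Rightarrow$ (1). If $\|f(x)-x\| \le \delta$, then $\|g^{j+1}(x)-g^j(x)\| \le \delta/2$ for all $j$, and so $\|g^n(x)\| - \|x\| \ge -n\delta/2$. By (4), the set of such $x$ is bounded. Now apply Theorem \ref{thm:Hochart}.
\end{proof}

\begin{remark}
For the $\ell_1$ and $\ell_\infty$ norms on $\R^n$, the test in \cite[Theorem 4.1]{Lins21} consists of $3^n-1$ limits. Condition (3) consists of $2n$ limits for the first norm and $2^n$ for the second. The price is that each limit involves an $n$-fold composition, so this comparison counts limits and says nothing about the cost of evaluating one.
\end{remark}

The following examples show that the set of directions, the number of iterations, and the averaging in Theorem \ref{thm:main} are all needed.

\begin{example} \label{ex:boundary}
Let $X$ be finite dimensional and let $V$ be a set of unit vectors that is not a boundary. Choose $\nu$ of norm one with $\inner{v,\nu} < 1$ for all $v \in V$, and a unit vector $w$ with $\inner{w,\nu} = 1$. The nonexpansive map $f(x) = \inner{x,\nu}^+ w$ satisfies $\inner{f(x)-x,\nu} \ge 0$ for all $x$, so its displacement is not surjective. However, $g(0) = 0$, and so for $m \ge 1$
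\begin{equation} \label{eq:linearloss}
\|g^m(tv)\| \le \|g(tv)\| \le \tfrac12 \big( 1+\inner{v,\nu}^+ \big) t.
\end{equation}
Thus $a_m(v) = -\infty$ for all $v \in V$ and $m \ge 1$. It follows that the test is valid for a set $V$ precisely when $V$ is a boundary. For a polyhedral norm, this means that $V$ contains every vertex of $B$.
\end{example}

\begin{example}
On $(\R^n,\|\cdot\|_\infty)$, let $f(x) = (x_2,\ldots,x_n,0)$ and $v = (1,\ldots,1)$. Since $f$ is nilpotent, $f-\id$ is onto. The first entry of $f^k(v)$ is $1$ for $0 \le k \le n-1$, so the same is true of $g^{n-1}(v)$, and $a_{n-1}(v) = 0$. Here $\dim J(v) = n-1$, so the inequality $m_v > \dim J(v)$ cannot be relaxed. Nor can $g$ be replaced by $f$: the map $f = -\id$ has surjective displacement, although all of its iterates preserve the norm.
\end{example}

\section{Faces of the dual ball} \label{sec:faces}

In this section $X$ is finite dimensional. Condition (e) of \cite[Theorem 3.7]{Lins21} is the following:
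\begin{equation} \label{eq:e}
\text{for each unit vector $v$ there is $\nu \in J(v)$ with } \lim_{t \to \infty} \inner{f(tv)-tv,\nu} = -\infty.
\end{equation}
It is shown there to be necessary for surjective displacement, and to be sufficient when the norm is smooth or polyhedral. To find out when it is sufficient in general, we extend the face-by-face test to all norms by allowing paths in place of rays.

\begin{theorem} \label{thm:faces}
Let $X$ be a finite dimensional real normed space. For each proper face $E$ of $B^*$, choose $\nu_E \in \ri E$ and a path $\gamma_E$ with $E(\gamma_E) = E$. A nonexpansive map $f: X \to X$ has surjective displacement if and only if
\begin{equation} \label{eq:facetest}
\lim_{t \to \infty} \inner{f(\gamma_E(t)) - \gamma_E(t), \nu_E} = -\infty
\end{equation}
for every $E$. Moreover, for each $E$ there is a nonexpansive map for which \eqref{eq:facetest} fails at $E$ and at no other face.
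\end{theorem}

For a polyhedral norm every $\gamma_E$ can be taken to be a ray, and the first assertion becomes \cite[Theorem 4.1]{Lins21}. The second was shown for the supremum norm in \cite[Example 4.3]{Lins21}. We first check that the paths $\gamma_E$ exist. This is close to the construction of almost-geodesics in \cite[Section 3]{Walsh07}, but we give a direct argument.

\begin{lemma} \label{lem:exists}
Every proper face $E$ of $B^*$ equals $E(\gamma)$ for some path $\gamma$ with $\gamma(0) = 0$.
\end{lemma}

\begin{proof}
Fix $\nu \in \ri E$, and write $d_z(\mu) = \|z\| - \inner{z,\mu} \ge 0$ for $z \in X$ and $\mu \in B^*$. Suppose that for some $C>1$ we have $d_z(\mu) \le C d_z(\nu)$ for all $z$. Then $\mu' = (C\nu-\mu)/(C-1)$ lies in $B^*$ and $\nu = C^{-1}\mu + (1-C^{-1})\mu'$, so $\mu \in E$. By homogeneity in $z$, it follows that for each $\mu \in B^* \setminus E$ there are vectors $w_k$ with $d_{w_k}(\mu) = 1$ and $d_{w_k}(\nu) \le 2^{-k}$.

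For any sequence $(z_k)$ with $\sum_k d_{z_k}(\nu) < \infty$, the set $G = \{\mu \in B^* : \sum_k d_{z_k}(\mu) < \infty\}$ is a face that contains $\nu$, and hence contains $E$. Choose the sequence so that $\dim G$ is as small as possible. If there were a $\mu \in G \setminus E$, then interleaving $(z_k)$ with the corresponding sequence $(w_k)$ would give a strictly smaller face. Thus $G = E$. Since $0 \notin E$, we have $\sum_k \|z_k\| = \infty$. Let $\gamma$ be the polygonal path that starts at $0$ and runs through the increments $z_1,z_2,\ldots$ at unit speed. At time $t_k = \sum_{i \le k}\|z_i\|$ we have $t_k - \inner{\gamma(t_k),\mu} = \sum_{i \le k} d_{z_i}(\mu)$, so $E(\gamma) = G = E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faces}]
The limit in \eqref{eq:facetest} equals $\ell_{f \circ \gamma_E}(\nu_E) - \ell_{\gamma_E}(\nu_E)$, so it is finite exactly when $\nu_E \in E(f \circ \gamma_E)$. Since $\nu_E \in \ri E$, this is equivalent to $E \subseteq E(f \circ \gamma_E)$. By Lemma \ref{lem:onepath}, therefore, \eqref{eq:facetest} fails if and only if $E$ is stable. The first assertion now follows from Theorem \ref{thm:main}.

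For the second, take $\gamma$ from Lemma \ref{lem:exists} and let $f(x) = \gamma(\bb_E(x)^+)$. This map is nonexpansive, and $E$ is stable for it by \eqref{eq:lowerpath}. Let $E'$ be any stable face, and write $E' = E(\eta)$ for a path $\eta$ with $\eta(0) = 0$. Put $s(t) = \bb_E(\eta(t))^+$, so that $s(t) \le t$. For $\nu \in E'$, Lemma \ref{lem:onepath} shows that
\[
\inner{f(\eta(t)),\nu} - t = \big( \inner{\gamma(s(t)),\nu} - s(t) \big) + \big( s(t) - t \big)
\]
is bounded below. Both terms on the right are nonpositive, so each is bounded below. The bound on the second term gives $s(t) \to \infty$ and $E \subseteq E(\eta) = E'$. The bound on the first then gives $\nu \in E(\gamma) = E$. Hence $E' = E$.
\end{proof}

The device of composing a curve with a real 1-Lipschitz function to produce counterexamples goes back to Kohlberg and Neyman \cite{KoNe81}. Here it settles the question about \eqref{eq:e}.

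\begin{corollary} \label{cor:exposed}
Let $X$ be a finite dimensional real normed space. Condition \eqref{eq:e} implies surjective displacement for all nonexpansive maps on $X$ if and only if every proper face of $B^*$ is exposed.
\end{corollary}

\begin{proof}
Lemma \ref{lem:onepath}, applied to rays, shows that \eqref{eq:e} holds if and only if no exposed face $J(v)$ is stable. If all proper faces are exposed, then this is condition (2) of Theorem \ref{thm:main}. If a proper face $E$ is not exposed, then the map constructed above, whose only stable face is $E$, satisfies \eqref{eq:e} and does not have surjective displacement.
\end{proof}

\begin{example}
Give $\R^2$ the strictly convex norm $\|x\| = |x_2| + \sqrt{x_1^2+x_2^2}$, and let
\[
\gamma(t) = \Big( t - \log(1+t), \ \log(1+t) - \frac{t}{2(1+t)} \Big), \qquad f(x) = \gamma\big((x_1+x_2)^+\big).
\]
With $s = t/(1+t)$ we have $\gamma'(t) = (s,\frac12(1-s^2))$, which is a unit vector. The functional $\inner{x,\nu} = x_1+x_2$ has norm one, so $f$ is nonexpansive. Since $\inner{\gamma(t),\nu} \ge t - \frac12$, the range of $f-\id$ lies in the half-plane $\{y : y_1+y_2 \ge -\frac12\}$. Nevertheless \eqref{eq:e} holds. For $v = (1,0)$, the first coordinate functional belongs to $J(v)$, and its value at $f(tv)-tv$ is $-\log(1+t)$. Every other unit vector $v$ has $\inner{v,\nu} < 1$ and $\|f(tv)\| \le t\inner{v,\nu}^+$, so the limit in \eqref{eq:e} is $-\infty$ for every functional in $J(v)$.
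\end{example}

\section{Perron-Frobenius theory} \label{sec:PF}

Because Theorem \ref{thm:main} holds for all norms, it applies to orderings by cones that are not polyhedral. Let $n \ge 2$, and let $\R^n$ be ordered by a closed, pointed, convex cone with an interior point $e$. Call $T: \R^n \to \R^n$ \emph{topical} if it preserves the order and $T(x+se) = T(x)+se$ for all $x \in \R^n$ and $s \in \R$. An \emph{additive eigenvector} of $T$ is a vector $x$ with $T(x)-x \in \R e$. Put
\[
\|x\|_{\mathrm{var}} = \min\{\beta-\alpha : \alpha e \le x \le \beta e\}.
\]

\begin{theorem} \label{thm:PF}
Let $T: \R^n \to \R^n$ be topical and let $S = \frac12(\id+T)$. Then $T+u$ has an additive eigenvector for every $u \in \R^n$ if and only if
\[
\lim_{t \to \infty} \big( \|S^{n-1}(tp)\|_{\mathrm{var}} - t \big) = -\infty
\]
for every extreme point $p \ne 0,e$ of the order interval $[0,e]$.
\end{theorem}

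\begin{proof}
The seminorm $\|\cdot\|_{\mathrm{var}}$ is a norm on the $(n-1)$-dimensional space $\R^n/\R e$, and its unit ball is the image of the compact set $[0,e]$. If $\alpha e \le x-y \le \beta e$, then $\alpha e \le T(x)-T(y) \le \beta e$. So $T$ induces a nonexpansive map on the quotient, and this map has surjective displacement exactly when every $T+u$ has an additive eigenvector.

Let $p$ be an extreme point of $[0,e]$. If $p \ge \alpha e$ with $\alpha>0$, then $p \pm \epsilon(e-p) \in [0,e]$ for small $\epsilon>0$, so $p = e$. Symmetrically, if $p \le \beta e$ with $\beta<1$, then $p = 0$. Thus the extreme points $p \ne 0,e$ give unit vectors in the quotient. These form a boundary, since every linear functional attains its maximum over $[0,e]$ at an extreme point. Now apply Theorem \ref{thm:main}.
\end{proof}

For the positive semidefinite cone, with $e$ the identity matrix, the points $p$ are the nontrivial orthogonal projections. For the standard cone, with $e = (1,\ldots,1)$, they are the $2^n-2$ nonconstant vectors with entries in $\{0,1\}$. In that case Theorem \ref{thm:PF} is an alternative to the hypergraph test of \cite{AkGaHo20}, whose reachability computation plays a role similar to that of the chain \eqref{eq:chain}.

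\section{Uniqueness of fixed points} \label{sec:unique}

The uniqueness test in \cite[Corollary 6.3]{Lins21} also assumes a polyhedral norm and has one condition for each face. It can be improved in the same two ways. We begin by noting that the essential part of \cite[Lemma 6.1]{Lins21} holds for all norms.

\begin{lemma} \label{lem:additive}
Let $X$ be finite dimensional, let $F$ be a proper face of $B$, and let $x \in R \ri F$ with $R>0$. There is an $r \in (0,R)$ such that $\|x-rz\| = R-r$ for all $z \in F$.
\end{lemma}

\begin{proof}
Let $x_0 = x/R$. Since $x_0 \in \ri F$ and $F$ is bounded, for small $r>0$ the point
\[
\frac{x-rz}{R-r} = x_0 + \frac{r}{R-r}(x_0-z)
\]
lies in $F$ for all $z \in F$. It therefore has norm one.
\end{proof}

\begin{theorem} \label{thm:unique}
Let $X$ be a real normed space of finite dimension $n$, and let $u$ be a fixed point of a nonexpansive map $f: X \to X$. The following are equivalent.
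\begin{enumerate}
\item $u$ is the only fixed point of $f$.
\item $\|g^n(x)-u\| < \|x-u\|$ for all $x \ne u$.
\item $\|g^n(u+tv)-u\| < t$ for all $v \in \ext B$ and $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
After conjugating by a translation, we may take $u = 0$. Then neither $f$ nor $g$ increases the norm of any vector. Clearly (2) implies (3).

(3) $\Rightarrow$ (1). Suppose that $w$ is a fixed point with $R = \|w\| > 0$. Let $F$ be the face of $B$ with $w \in R\ri F$, and choose $v \in \ext F \subseteq \ext B$. With $r$ as in Lemma \ref{lem:additive},
\[
\|g^n(rv)\| \ge \|w\| - \|w - g^n(rv)\| \ge R - \|w-rv\| = r,
\]
which contradicts (3).

(1) $\Rightarrow$ (2). Suppose that $\|g^n(x)\| = \|x\| = R > 0$. Then $x_j = g^j(x)$ has norm $R$ for $0 \le j \le n$. Let $F_j$ be the proper face of $B$ with $x_j \in R \ri F_j$. For $j<n$, the point $x_{j+1}$ is the midpoint of $x_j$ and $f(x_j)$, which both lie in $RB$. So both lie in $RF_{j+1}$, and in particular $F_j \subseteq F_{j+1}$. The dimensions of $F_0,\ldots,F_n$ are less than $n$, so for some $j<n$ the faces $F_j$ and $F_{j+1}$ are the same face $F$.

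We now have $x_j \in R\ri F$ and $f(x_j) \in RF$, and we finish along the lines of \cite[Theorem 6.2]{Lins21}. Take $r$ from Lemma \ref{lem:additive} for the point $x_j$. For every $z \in F$,
\[
\frac{f(x_j)}{R} = \frac{r}{R} \cdot \frac{f(rz)}{r} + \frac{R-r}{R} \cdot \frac{f(x_j)-f(rz)}{R-r}
\]
expresses a point of $F$ as a proper convex combination of two points of $B$. Hence $f(rz) \in rF$. By Brouwer's theorem $f$ has a fixed point in $rF$, which contradicts (1).
\end{proof}

\begin{remark}
For a linear contraction $A$, Theorem \ref{thm:unique} says that $\|(\frac12(\id+A))^n\| < 1$ if and only if $1$ is not an eigenvalue of $A$. Bounding a number of iterations by the length of a chain is a classical idea in linear theory. It appears in Pt\'ak's work on critical exponents \cite{Ptak68}, and in the proof that $(\id+A)^{n-1}$ is entrywise positive when $A$ is an irreducible nonnegative matrix.
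\end{remark}

\section{Infinite dimensional spaces} \label{sec:infinite}

In infinite dimensions, dense displacement is weaker than surjective displacement, and it is the weaker property that limits along rays can detect. Lins showed that \eqref{eq:e} characterizes it in uniformly smooth spaces \cite[Theorem 3.7]{Lins21}. Averaged iterates give a characterization in all reflexive spaces. Since the chain \eqref{eq:chain} may now be infinite, we use the growth rate
\[
\chi(v) = \limsup_{m \to \infty} \frac{2a_m(v)}{m}.
\]
Let $\mathcal{R}$ denote the closure of the range of $f-\id$.

\begin{lemma} \label{lem:chi}
Let $f: X \to X$ be nonexpansive and let $v$ be a unit vector.
\begin{enumerate}[(i)]
\item $\chi(v) \le \max_{\nu \in J(v)} \inner{y,\nu}$ for every $y \in \mathcal{R}$.
\item If $m$ is an integer with $m > \dim J(v)$, then $\chi(v) = -\infty$ if and only if $a_m(v) = -\infty$.
\end{enumerate}
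\end{lemma}

\begin{proof}
Let $\gamma_j$ and $E_j$ be as in \eqref{eq:chain}. By continuity, it is enough to prove (i) for $y = f(x)-x$. Put $p = \max_{\nu \in J(v)} \inner{y,\nu}$ and $M_j = \lim_{t \to \infty} (\|\gamma_j(t)-x\| - t)$. For $\nu \in E_{j+1} \subseteq J(v)$,
\[
\inner{\gamma_{j+1}(t)-x,\nu} = \inner{g(\gamma_j(t))-g(x),\nu} + \tfrac12\inner{y,\nu} \le \|\gamma_j(t)-x\| + \tfrac12 p.
\]
So $M_{j+1} \le M_j + p/2$ by Lemma \ref{lem:path}(ii). As $M_0 \le \|x\|$, we get $a_m(v) \le M_m + \|x\| \le 2\|x\| + mp/2$ for all $m$, which proves (i).

If $a_m(v) = -\infty$, then $E_j$ is empty for all $j \ge m$, and so $\chi(v) = -\infty$. If $a_m(v) > -\infty$ and $m > \dim J(v)$, then $\chi(v) > -\infty$ by Lemmas \ref{lem:chain} and \ref{lem:obstruct}.
\end{proof}

\begin{theorem} \label{thm:reflexive}
For a real Banach space $X$, the following are equivalent.
\begin{enumerate}
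\item $X$ is reflexive.
\item Every nonexpansive $f: X \to X$ satisfies
\[
\dist(0,\mathcal{R}) - \dist(0,X \setminus \mathcal{R}) = \sup_{v \in \ext B} \chi(v),
\]
where $\dist(0,\varnothing) = \infty$ and $\sup \varnothing = -\infty$.
\item A nonexpansive $f: X \to X$ has dense displacement if and only if $\chi(v) = -\infty$ for every $v \in \ext B$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Let $\sigma$ denote the left side of the formula, and let $v$ be a unit vector with $\chi(v) > -\infty$. By Lemma \ref{lem:chi}(i), every $y \in \mathcal{R}$ has $\|y\| \ge \chi(v)$, and $sv \notin \mathcal{R}$ for all $s < \chi(v)$. The first statement gives $\sigma \ge \chi(v)$ when $\chi(v)>0$, and the second gives it when $\chi(v) \le 0$.

For the reverse inequality, we show that for each $u \notin \mathcal{R}$ there is a $v \in \ext B$ with
\begin{equation} \label{eq:goal}
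\chi(v) \ge \dist(u,\mathcal{R}) - \|u\|.
\end{equation}
This suffices: take $u = 0$ if $0 \notin \mathcal{R}$, and otherwise take the supremum over $u$. Apply Theorem \ref{thm:GV} to $T = f-u$, for which $\rho = \dist(u,\mathcal{R}) > 0$, and let
\[
K = \{v \in B : h(tv) \le -t \text{ for all } t \ge 0\}.
\]
This set is closed and convex, hence weakly compact. As in \cite{KoNe81}, consider the normalized orbit $y_k = T^k(0)/(k\rho)$, which has $\|y_k\| \to 1$. Since $h(T^k(0)) \le -k\rho$ and $h(0) = 0$, convexity gives $h(ty_k) \le -t$ for $0 \le t \le k\rho$. The function $h$ is weakly lower semicontinuous, so any weak cluster point of $(y_k)$ lies in $K$. Thus $K$ is nonempty.

The set $K$ is also a face of $B$. Indeed, if $v = \theta v_1 + (1-\theta)v_2 \in K$ with $v_1,v_2 \in B$ and $0<\theta<1$, then
\[
h(tv_1) \le h\big( \tfrac{t}{\theta} v \big) + \tfrac{(1-\theta)t}{\theta}\|v_2\| \le -t,
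\]
and likewise for $v_2$. By the Krein-Milman theorem, $K$ contains some $v \in \ext B$. Now $h(f(x)) \le h(x) - \rho + \|u\|$ for all $x$, so $h(g(x)) \le h(x) - \frac12(\rho-\|u\|)$ by convexity. Therefore
\[
\|g^m(tv)\| \ge -h(g^m(tv)) \ge t + \tfrac{m}{2}(\rho - \|u\|),
\]
which proves \eqref{eq:goal}.

(2) $\Rightarrow$ (3). We have $\sigma = -\infty$ exactly when $\mathcal{R} = X$.

(3) $\Rightarrow$ (1). If $X$ is not reflexive, then by James's theorem \cite{James64} there is a $\nu$ of norm one with $\inner{v,\nu} < 1$ for every unit vector $v$. Choose unit vectors $z_k$ with $\inner{z_k,\nu} \ge 1-2^{-k}$, and let $\gamma$ be the unit speed polygonal path from $0$ with increments $z_1,z_2,\ldots$. Then $\inner{\gamma(t),\nu} \ge t-1$. The nonexpansive map $f(x) = \gamma(\inner{x,\nu}^+)$ has $\inner{f(x)-x,\nu} \ge -1$ for all $x$, so its displacement is not dense. It also satisfies \eqref{eq:linearloss}, so $\chi(v) = -\infty$ for every unit vector $v$.
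\end{proof}

\begin{remark}
If $J(v) = \{\nu\}$, then $2a_1(v) = \lim_{t \to \infty} \inner{f(tv)-tv,\nu}$ by Lemma \ref{lem:path}(ii) and \eqref{eq:chain}. Thus Lemma \ref{lem:chi} and Theorem \ref{thm:reflexive} show that \eqref{eq:e} is equivalent to dense displacement in every smooth reflexive space. This includes the uniformly smooth case treated in \cite{Lins21}.
\end{remark}

\subsection{Bounded sets of fixed points}

Two more questions are raised in \cite[Section 3]{Lins21}. One is whether surjective displacement forces the fixed point sets of the maps $f+u$ to be bounded, as it does in Hilbert spaces and in finite dimensions. The next example shows that this fails in $\ell_1(\N)$, and that it fails for some equivalent norm on every infinite dimensional Banach space.

\begin{example}
Suppose that $X$ contains unit vectors $v_1,v_2,\ldots$ with $\|v_j-v_k\| = 2$ for $j \ne k$, as $\ell_1(\N)$ does. It is known that this can be arranged in any infinite dimensional space by renorming (cf.\ \cite{Kottman75}): take a normalized basic sequence $(v_k)$, extend its coefficient functionals to a bounded sequence $(v_k^*)$ in $X^*$, and use the norm $\max\{\|x\|, \sup_{j \ne k} |\langle x,v_j^*-v_k^* \rangle|\}$.

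Write $\bb_k = \bb_{J(v_k)}$, so that $\bb_k(x+sv_k) = \bb_k(x)+s$. For $j \ne k$, a functional $\nu \in B^*$ with $\inner{v_k-v_j,\nu} = 2$ has $\nu \in J(v_k)$ and $-\nu \in J(v_j)$. Hence
\begin{equation} \label{eq:separate}
\bb_k(x) + \bb_j(y) \le \inner{x-y,\nu} \le \|x-y\| \quad \text{for all } x,y \in X.
\end{equation}
In particular, for each $x$ at most one $\bb_k(x)$ is positive, and we may define
\[
f(x) = \sum_{k=1}^\infty \min\{k, \bb_k(x)^+\} \, v_k.
\]
If $\bb_k(x)>0$ and $\bb_j(y)>0$ with $j \ne k$, then $\|f(x)-f(y)\| \le \|x-y\|$ by \eqref{eq:separate}. In all other cases, $f(x)$ and $f(y)$ are both given by the same 1-Lipschitz term of the sum. So $f$ is nonexpansive. The equation $x-f(x) = y$ is solved by $x = y$ if no $\bb_k(y)$ is positive, and by $x = y+kv_k$ if $\bb_k(y)>0$. Thus $f$ has surjective displacement. However, $kv_k$ is a fixed point for every $k$.
\end{example}

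The remaining question is whether bounded approximate fixed point sets imply surjective displacement in spaces without the fixed point property. A proof that all reflexive spaces have that property was recently announced \cite{OpenAI26}. Outside the reflexive setting, a truncation of the familiar fixed point free shift on the unit ball of $c_0$ gives a negative answer.

\begin{example}
Let $\tau(s) = \min\{1,s^+\}$, and define $f: c_0 \to c_0$ by
\[
f(x) = (1,\tau(x_1),\tau(x_2),\ldots).
\]
This map is nonexpansive and takes values in $B$, so $\|f(x)-x\| \le \delta$ implies $\|x\| \le 1+\delta$. A fixed point would have every entry equal to $1$, which is impossible in $c_0$. Hence $0$ is not in the range of $f-\id$.
\end{example}

\end{document}
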